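\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=false]{hyperref}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HC}{\mathcal{C}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Zg}{\mathfrak{Z}(\mathfrak{g})}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\SFMod}[1]{\mathsf{SFMod}_{#1}}
\newcommand{\wt}[1]{\langle #1\rangle}
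\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Extn}{Extn}

\title{A Second Adjoint Theorem for Real Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove the second adjoint theorem for smooth Fr\'echet modules over Harish-Chandra's Schwartz algebra, for all real reductive groups in Harish-Chandra's class and all parabolic subgroups. We also show that it fails for the universal cover of $\SL(2,\R)$.
\end{abstract}

\section{Introduction}

For a reductive $p$-adic group, parabolic induction is right adjoint to the Jacquet functor, and Bernstein's \emph{second adjoint theorem} \cite{Ber87} says that it is also left adjoint to the Jacquet functor of the opposite parabolic subgroup. Over the real numbers the corresponding statement about all smooth representations is false. Crisp and Higson \cite{CH} proposed that it should hold for \emph{tempered} representations, meaning smooth Fr\'echet modules, or $\SF$-modules, over Harish-Chandra's Schwartz algebra $\HC(G)$. They proved this for $\SL(2,\R)$ and left the general case open. We shall settle the general case here.

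Let $G$ be a real reductive group in Harish-Chandra's class. This class contains the real points of every connected reductive algebraic group, and their finite central covers. Let $P_+=LN_+$ be any parabolic subgroup of $G$, and let $P_-=LN_-$ be its opposite.

\begin{theorem*}
Tempered parabolic induction
\[
\Ind_{P_+}^G\colon \SFMod{\HC(L)}\longrightarrow\SFMod{\HC(G)}
\]
has the tempered parabolic restriction functor $\Res_{P_+}^G$ as a left adjoint, and $\Res_{P_-}^G$ as a right adjoint.
\end{theorem*}

The first adjunction is Frobenius reciprocity; the second is our main result, Theorem~\ref{thm-main}. Its unit is the one proposed in \cite{CH}, which comes from the open subset $N_-LN_+\subseteq G$. It follows that tempered parabolic restriction is exact, and that it is a direct summand of the functor of normalized coinvariants. Finiteness of the center of the derived group, which is part of the definition of Harish-Chandra's class, cannot be dropped; see Section~\ref{sec-cover}.

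The closest earlier result beyond \cite{CH} is due to Yom Din \cite{YD}. He proved second adjointness and exactness for the real points of any connected reductive group, but for tempered representations of \emph{finite length}, using Casselman's canonical pairing. Our modules are subject to no finiteness condition. There is also an adjunction for tempered unitary representations on Hilbert spaces, due to Clare, Crisp and Higson \cite{CCH}.

The difficulty is to construct the counit, which is a map of bimodules
\[
B\colon \HC(G/N_+)\otimes_L\HC(N_-\backslash G)\longrightarrow\HC(G).
\]
In \cite{CH} this is done with explicit $c$-functions and wave packets. We shall use neither. For $u,v\in\HC(G)$ we consider the function $g\mapsto u*\delta_g*v$, with values in $\HC(G)$, and we take its constant term along $P_+$. Harish-Chandra's theory of the constant term \cite{HC75} does not apply, because this function is not finite under the center $\Zg$ of the enveloping algebra. Our substitute for finiteness is that a certain polynomial $p(s)$, with coefficients in $\Zg$, acts invertibly on $\HC(G)$ when $\Re s$ is small and nonzero. The constant term is then a contour integral of $p(s)^{-1}$. The only deep input is that the real parts of the infinitesimal characters in the Plancherel formula lie in a lattice.

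Several of the ideas have precedents. That the counit should come from asymptotics at infinity is the point of view of Bezrukavnikov and Kazhdan \cite{BK} and of Sakellaridis and Venkatesh \cite{SV}. Maps of this kind, known as Bernstein morphisms, were constructed on $p$-adic Schwartz spaces in \cite{DHS} and on real $L^2$-spaces in \cite{DKKS}. Our differential equation is a form of Harish-Chandra's, and an approach through the wave equation of the Casimir operator is mentioned, without details, in \cite{CH}. A spectral gap is used in \cite{DKS}, following \cite{KKOS}, to obtain uniform estimates for the constant terms of eigenfunctions. Our estimate for $p(s)^{-1}$ is a commutator argument of the kind found in \cite{CT} and \cite{Vig}.

Sections~\ref{sec-tempered}--\ref{sec-frobenius} recall the framework of \cite{CH} in the generality that we need. The main theorem is formulated in Section~\ref{sec-statement}. In Section~\ref{sec-proof} it is deduced from a theorem about constant terms, which is proved in Section~\ref{sec-resolvent}.

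\section{Tempered representations}
\label{sec-tempered}

Until Section~\ref{sec-cover}, $G$ will belong to Harish-Chandra's class. Thus $\g$ is reductive, $G$ has finitely many components, $\Ad(G)$ consists of inner automorphisms of $\g_\C$, and the connected subgroup with Lie algebra $[\g,\g]$ has finite center. In particular $G$ centralizes the center $\Zg$ of the complex enveloping algebra $\U(\g)$.

Fix a Cartan involution $\theta$, with maximal compact subgroup $K$, and an associated inner product on $\g$. If $g=\kappa\exp\xi$, with $\kappa\in K$ and $\theta\xi=-\xi$, put $\wt g=1+\|\xi\|$. Then $\wt g-1$ is subadditive, so that $\wt{gg'}\le\wt g\wt{g'}$. Both $\wt{\,\cdot\,}$ and Harish-Chandra's function $\Xi_G$ are $K$-bi-invariant and invariant under inversion. Moreover
\begin{equation}\label{eq-Xi}
\frac1{\vol(K)}\int_K\Xi_G(g\kappa g')\,d\kappa=\Xi_G(g)\Xi_G(g'),
\qquad
\int_G\Xi_G(g)^2\wt g^{-d}\,dg<\infty
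\end{equation}
for large $d$. See \cite{HC75}, \cite{Var} or \cite{Wal1} for these facts and those in the next definition.

\begin{notation}
We regard elements of $G$ and of $\U(\g)$ as compactly supported distributions on $G$, and we write convolution as juxtaposition. For example, $ugv$ means $u*\delta_g*v$. The letters $q$ and $q'$ always denote continuous seminorms, and constant factors will often be absorbed into $q'$.
\end{notation}

\begin{definition}
The \emph{Harish-Chandra Schwartz algebra} $\HC(G)$ consists of the smooth functions $f$ for which the seminorms
\[
\sup_{g\in G}\ \wt g^M\,\Xi_G(g)^{-1}|(\xi f\zeta)(g)|\qquad(M\ge0,\ \xi,\zeta\in\U(\g))
\]
are finite. It is a nuclear Fr\'echet algebra in which $C_c^\infty(G)$ is dense, and $G$ acts smoothly on it from both sides.
\end{definition}

\begin{lemma}\label{lem-ugv}
For every $q$ on $\HC(G)$ there are $q'$ and $M$ such that
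\[
q(ugv)\le\Xi_G(g)\wt g^M q'(u)q'(v)\qquad(u,v\in\HC(G),\ g\in G).
\]
\end{lemma}

\begin{proof}
Let $u,v$ be continuous, with $|u|\le\Xi_G\wt{\,\cdot\,}^{-M-d}$ and $|v|\le\Xi_G\wt{\,\cdot\,}^{-M}$. Since $\wt x\le\wt y\wt g\wt{g^{-1}y^{-1}x}$, we have
\begin{equation}\label{eq-ugv}
\begin{aligned}
\wt x^M|(ugv)(x)|&\le\wt g^M\int_G\Xi_G(y)\wt y^{-d}\,\Xi_G(g^{-1}y^{-1}x)\,dy\\
&=C\wt g^M\,\Xi_G(g)\,\Xi_G(x).
\end{aligned}
\end{equation}
For the equality, replace $y$ by $\kappa y\kappa'$, average over $K\times K$, and use \eqref{eq-Xi}. Derivatives are handled by the formula $\xi(ugv)\zeta=(\xi u)g(v\zeta)$.
\end{proof}

We shall need the following well-known description of $\HC(G)$; compare \cite{Var}.

\begin{lemma}\label{lem-L2}
The seminorms $\|\wt{\,\cdot\,}^M\xi f\zeta\|_{L^2(G)}$ on smooth functions define the same Fr\'echet space $\HC(G)$.
\end{lemma}

\begin{proof}
They are continuous on $\HC(G)$ by \eqref{eq-Xi}. Conversely, by using a parametrix for an elliptic element of $\U(\g)$ we may write $f$ as a finite sum of terms $uFu'$. Here $u,u'\in C_c(G)$ are fixed, and $F$ is a fixed two-sided derivative of $f$. With $\check u(g)=u(g^{-1})$ we have
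\[
(uFu')(g)=\int_G F(x)\,(\check ug\check u')(x)\,dx .
\]
The kernel vanishes unless $\wt g\le C\wt x$, and by \eqref{eq-ugv} it is at most $C\,\Xi_G(g)\Xi_G(x)$. So the Cauchy--Schwarz inequality gives
\[
\wt g^M|(uFu')(g)|\le C_M\,\Xi_G(g)\,\|\wt{\,\cdot\,}^{M+d}F\|_{L^2(G)}.
\]
The same argument applies to the derivatives of $f$.
\end{proof}

The symbol $\otimes$ will denote the completed projective tensor product. A balanced tensor product is its quotient by the \emph{closed} span of the balancing relators.

\begin{definition}[\cite{CH}]
A Fr\'echet space $X$ with a continuous action of $\HC(G)$ is an \emph{$\SF$-module} if the action map $\HC(G)\otimes_{\HC(G)}X\to X$ is an isomorphism. These modules and their continuous module maps form the category $\SFMod{\HC(G)}$. Right $\SF$-modules are defined in the same way.
\end{definition}

\begin{lemma}\label{lem-SF}
A continuous Fr\'echet $\HC(G)$-module $X$ is an $\SF$-module if and only if it carries a smooth action of $G$ such that $fx=\int f(g)\,gx\,dg$ for all $f\in C_c^\infty(G)$.
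\end{lemma}

\begin{proof}
The space $\HC(G)\otimes_{\HC(G)}X$ inherits such an action from its first factor. For the converse we use the homotopy of \cite{BB}, as in \cite{CH}. Fix $\omega\in C_c^\infty(G)$ with integral $1$, and put
\[
\sigma(x)=[\,g\mapsto\omega(g)\,g^{-1}x\,]\in\HC(G)\otimes X .
\]
Then $\sigma$ is a continuous right inverse to the action map. The element $[g\mapsto\omega(g)g^{-1}f]\otimes x$ of $\HC(G)\otimes\HC(G)\otimes X$ is sent by the two multiplication maps to $f\otimes x$ and to $\sigma(fx)$. So $\sigma$ is also a left inverse on the balanced tensor product.
\end{proof}

In particular $\HC(G)$ is an $\SF$-bimodule. Closed $G$-invariant subspaces of $\SF$-modules, and quotients by them, are $\SF$-modules. Since $C_c^\infty(G)$ is dense, morphisms are the same as continuous $G$-maps, and balancing over $\HC(G)$ is the same as balancing over $G$. We shall therefore write $\Hom_G$ and $\otimes_G$.

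\section{Parabolic induction and restriction}

Fix a parabolic subgroup $P_+=LN_+$, where $L=P_+\cap\theta P_+$, and put $P_-=\theta P_+=LN_-$. The group $L$ is in Harish-Chandra's class. Let
\[
\delta(\ell)=\bigl|\det\Ad(\ell)|_{\n_+}\bigr|\qquad(\ell\in L).
\]
Choose Haar measures on $N_\pm$ that correspond under $\theta$, and normalize the other Haar measures so that
\begin{equation}\label{eq-Haar}
dg=\delta(\ell)\,dn_-\,d\ell\,dn_+=\delta(\ell)\,d\kappa\,d\ell\,dn_+=\delta(\ell)\,dn_-\,d\ell\,d\kappa
\end{equation}
on $N_-LN_+$, $KLN_+$ and $N_-LK$, respectively.

We shall use two standard estimates of Harish-Chandra. The first is
\begin{equation}\label{eq-XiL}
\delta(\ell)^{1/2}\,\Xi_G(\ell)\le C\,\Xi_L(\ell)\wt\ell^{d}\qquad(\ell\in L),
\end{equation}
for large $d$. It follows from the bounds $a^{-\rho}\le\Xi(a)\le Ca^{-\rho}\wt a^d$ on the dominant chamber \cite[Section 4.5]{Wal1}, applied to both $G$ and $L$. The second \cite[Section 7.2]{Wal1} is that the absolutely convergent integral
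\begin{equation}\label{eq-descent}
f^{P_+}(\ell)=\delta(\ell)^{1/2}\int_{N_+}f(\ell n_+)\,dn_+
\end{equation}
defines a continuous map $\HC(G)\to\HC(L)$.

\begin{definition}
For $Y\in\SFMod{\HC(L)}$, let $\Ind_{P_+}^GY$ be the Fr\'echet space of smooth functions $\phi\colon G\to Y$ such that
\[
\phi(g\ell n_+)=\delta(\ell)^{-1/2}\,\ell^{-1}\phi(g),
\]
with $G$ acting by left translation.
\end{definition}

For $f\in C_c^\infty(G)$ and $\kappa\in K$, the formula \eqref{eq-Haar} gives
\[
(f\phi)(\kappa)=\int_K(\kappa^{-1}f\kappa')^{P_+}\cdot\phi(\kappa')\,d\kappa' .
\]
This extends continuously to $f\in\HC(G)$. So $\Ind_{P_+}^GY$ is an $\SF$-module, by Lemma~\ref{lem-SF}.

\begin{definition}
For smooth functions $h$ on $G/N_+$ and $k$ on $N_-\backslash G$, put
\[
h_g(\ell)=\delta(\ell)^{1/2}h(g\ell),\qquad k_g(\ell)=\delta(\ell)^{1/2}k(\ell g).
\]
The spaces $\HC(G/N_+)$ and $\HC(N_-\backslash G)$ consist of those $h$ and $k$ for which $\kappa\mapsto h_\kappa$ and $\kappa\mapsto k_\kappa$ belong to $C^\infty(K,\HC(L))$, and they carry the topology of that space. The group $G$ acts on them by translation, and $L$ acts by
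\[
(h\ell)(x)=\delta(\ell)^{-1/2}h(x\ell^{-1}),\qquad(\ell k)(y)=\delta(\ell)^{-1/2}k(\ell^{-1}y).
\]
\end{definition}

The map $h\mapsto[g\mapsto h_g]$ identifies $\HC(G/N_+)$ with $\Ind_{P_+}^G\HC(L)$, so $\HC(G/N_+)$ is an $\SF$-bimodule. Inversion in $G$, with $P_-$ in place of $P_+$, shows the same for $\HC(N_-\backslash G)$. As a right $\HC(L)$-module, $\HC(G/N_+)$ is the direct summand of $(K\cap L)$-invariants in $C^\infty(K)\otimes\HC(L)$. Hence $h\otimes y\mapsto[g\mapsto h_g\,y]$ is an isomorphism
\[
\HC(G/N_+)\otimes_LY\cong\Ind_{P_+}^GY .
\]

\begin{definition}[\cite{CH}]
\emph{Tempered parabolic restriction} is the functor
\[
\Res_{P_-}^G\colon\SFMod{\HC(G)}\to\SFMod{\HC(L)},\qquad X\mapsto\HC(N_-\backslash G)\otimes_GX .
\]
The functors $\Ind_{P_-}^G$ and $\Res_{P_+}^G$ are obtained by exchanging $P_+$ and $P_-$, and so replacing $\delta$ by $\delta^{-1}$.
\end{definition}

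By \eqref{eq-descent}, integration over cosets defines continuous maps
\[
\Av_+\colon\HC(G)\to\HC(G/N_+),\qquad\Av_-\colon\HC(G)\to\HC(N_-\backslash G),
\]
and these carry $C_c^\infty(G)$ onto dense subspaces. The first is left $G$-equivariant, the second is right $G$-equivariant, and
\begin{equation}\label{eq-Av}
\Av_+(f)\,\ell=\delta(\ell)^{1/2}\Av_+(f\ell n_+),\qquad
\ell\Av_-(f)=\delta(\ell)^{1/2}\Av_-(n_-\ell f).
\end{equation}

\section{Frobenius reciprocity}
\label{sec-frobenius}

The isomorphism $X\cong\HC(G)\otimes_GX$ yields a natural continuous linear map
\[
j\colon X\longrightarrow\Res_{P_-}^GX,\qquad j(fx)=\Av_-(f)\otimes x .
\]
It has dense range, and by \eqref{eq-Av} it satisfies
\begin{equation}\label{eq-j}
j(\ell n_-x)=\delta(\ell)^{-1/2}\,\ell\,j(x).
\end{equation}
The following theorem is essentially in \cite[Section 5]{CH}. Since $P_-$ is an arbitrary parabolic subgroup, it gives the first half of the theorem in the introduction.

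\begin{theorem}[Frobenius reciprocity]\label{thm-frob}
The functor $\Res_{P_-}^G$ is left adjoint to $\Ind_{P_-}^G$.
\end{theorem}

\begin{proof}
Evaluation at $1$ identifies $\Hom_G(X,\Ind_{P_-}^GY)$ with the space of continuous linear maps $T\colon X\to Y$ that transform as in \eqref{eq-j}. Composition with $j$ embeds $\Hom_L(\Res_{P_-}^GX,Y)$ in the same space. Given such a $T$, define a continuous $L$-map $\HC(N_-\backslash G)\otimes X\to Y$ by
\[
\widetilde T(k\otimes x)=\int_Kk_\kappa\cdot T(\kappa x)\,d\kappa .
\]
By \eqref{eq-Haar} we have $\widetilde T(\Av_-(f)\otimes x)=T(fx)$ for $f\in C_c^\infty(G)$. It follows by density that $\widetilde T$ is balanced over $G$ and that $\widetilde T\circ j=T$.
\end{proof}

\section{The second adjoint theorem}
\label{sec-statement}

Fix $\omega\in C_c^\infty(N_-)$ with integral $1$. For $y\in Y$, let $e(y)\in\Ind_{P_+}^GY$ be the function that vanishes off the open set $N_-P_+$ and satisfies $e(y)(n_-)=\omega(n_-)y$. It depends continuously on $y$.

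\begin{lemma}\label{lem-open}
Let $J$ be a continuous, $N_-$-invariant linear map from $\Ind_{P_+}^GY$ to a Fr\'echet space. If $\phi$ is supported in $CP_+$, where $C\subseteq N_-$ is compact, then
\[
J(\phi)=J\Bigl(e\Bigl(\int_{N_-}\phi(n_-)\,dn_-\Bigr)\Bigr).
\]
In particular $J(\ell\,e(y))=\delta(\ell)^{-1/2}J(e(\ell y))$ for $\ell\in L$.
\end{lemma}

\begin{proof}
The functions in question form the space $C_c^\infty(N_-,Y)$, in which elementary tensors span a dense subspace. The first formula follows because an invariant distribution on $N_-$ is a multiple of Haar measure. For the second, note that $(\ell\,e(y))(n_-)=\delta(\ell)^{1/2}\omega(\ell^{-1}n_-\ell)\,\ell y$, whose integral is $\delta(\ell)^{-1/2}\ell y$.
\end{proof}

By the lemma and \eqref{eq-j}, the natural map
\[
\eta_Y=j\circ e\colon Y\longrightarrow\Res_{P_-}^G\Ind_{P_+}^GY
\]
is $L$-equivariant and independent of $\omega$. Taking $Y=\HC(L)$, we obtain a bimodule map
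\[
\Extn\colon\HC(L)\longrightarrow\HC(N_-\backslash G)\otimes_G\HC(G/N_+),
\]
and in general $\eta_Y=\Extn\otimes1$. For $F\in C_c^\infty(N_-LN_+)$ the lemma gives
\begin{equation}\label{eq-unit}
j(\Av_+F)=\Extn(F_L),\quad\text{where}\quad
F_L(\ell)=\delta(\ell)^{1/2}\iint F(n_-\ell n_+)\,dn_-\,dn_+ .
\end{equation}
So $\Extn$ is the extension-by-zero morphism of \cite[Section 6]{CH}.

\begin{theorem}[Second Adjoint Theorem]\label{thm-main}
For all $X\in\SFMod{\HC(G)}$ and $Y\in\SFMod{\HC(L)}$, the map $T\mapsto\Res_{P_-}^G(T)\circ\eta_Y$ is a bijection
\[
\Hom_G(\Ind_{P_+}^GY,X)\stackrel\cong\longrightarrow\Hom_L(Y,\Res_{P_-}^GX).
\]
\end{theorem}

Before the proof we record two consequences, whose finite-length counterparts are in \cite{YD}.

\begin{corollary}
The functor $\Res_{P_-}^G$ carries short exact sequences of $\SF$-modules to short exact sequences.
\end{corollary}

\begin{proof}
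Let $0\to X'\to X\to X''\to0$ be exact. By the open mapping theorem, $X'$ is a kernel and $X''$ is a cokernel in $\SFMod{\HC(G)}$. Restriction is both a right and a left adjoint, so it preserves both. Thus $\Res X'$ is the kernel of $\Res X\to\Res X''$, and $\Res X''$ is the quotient of $\Res X$ by this closed subspace.
\end{proof}

\begin{corollary}
The map $j\colon X\to\Res_{P_-}^GX$ is surjective, with a continuous linear section. It makes $\Res_{P_-}^GX$ naturally a direct summand of $X/\overline{\n_-X}$, where $L$ acts on the latter by $\ell[x]=\delta(\ell)^{1/2}[\ell x]$.
\end{corollary}

\begin{proof}
Let $Y=\Res_{P_-}^GX$, and let $T\colon\Ind_{P_+}^GY\to X$ correspond to the identity map of $Y$. Then $j\circ T\circ e=\Res_{P_-}^G(T)\circ\eta_Y$ is the identity. The map $y\mapsto[T(e(y))]$ is $L$-equivariant by Lemma~\ref{lem-open}.
\end{proof}

\section{Proof of the Second Adjoint Theorem}
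\label{sec-proof}

Fix $H\in[\g,\g]$, with $\theta H=-H$, such that $H$ is centralized by $L$ and the eigenvalues of $\ad H$ on $\n_+$ are positive integers. For instance, choose a minimal parabolic subgroup in $P_+$, and let the simple restricted roots take the value $0$ on $H$ if they occur in $\mathfrak l$, and $1$ otherwise. Put $a_t=\exp(tH)$. Then
\begin{equation}\label{eq-contract}
\|\Ad(a_t)|_{\n_-}\|\le e^{-t}\quad\text{and}\quad\|\Ad(a_{-t})|_{\n_+}\|\le e^{-t}\qquad(t\ge0).
\end{equation}
The function $\Xi_L$ is invariant under translation by $a_t$. So $a_t$ acts on $\HC(L)$, $\HC(G/N_+)$ and $\HC(N_-\backslash G)$ with \emph{polynomial growth}: for each $q$ there are $q'$ and $M$ with $q(ha_t)\le(1+|t|)^Mq'(h)$, and likewise on the left.

\begin{notation}
For functions of $t$ with values in a Fr\'echet space, we write $\Phi_1\sim\Phi_2$ if there is a $\gamma>0$ such that $q(\Phi_1(t)-\Phi_2(t))=O(e^{-\gamma t})$ as $t\to+\infty$, for every $q$. For $u,v\in\HC(G)$ we put
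\[
\Phi_{u,v}(t)=\delta(a_t)^{1/2}\,ua_tv\in\HC(G).
\]
\end{notation}

The next theorem, to be proved in Section~\ref{sec-resolvent}, contains all the analysis that we need. The element $b(u,v)$ will be the value at $t=0$ of the constant term of $\Phi_{u,v}$.

\begin{theorem}\label{thm-b}
There is a continuous bilinear map $b\colon\HC(G)\times\HC(G)\to\HC(G)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item For $f\in\HC(G)$, $n_\pm\in N_\pm$ and $\ell\in L$,
\begin{gather*}
b(fu,v)=f\,b(u,v),\qquad b(u,vf)=b(u,v)\,f,\\
b(un_+,v)=b(u,v)=b(u,n_-v),\qquad b(u\ell,v)=b(u,\ell v).
\end{gather*}
\item For every $q$ there are $q'$ and $M$ such that, for all $\ell\in L$,
\[
\delta(\ell)^{1/2}\,q\bigl(b(u\ell,v)\bigr)\le\Xi_L(\ell)\wt\ell^Mq'(u)q'(v).
\]
\item If $h\in\HC(G/N_+)$ and $\Av_+\Phi_{u,v}(t)\sim ha_t$, then $\Av_+b(u,v)=h$. If $k\in\HC(N_-\backslash G)$ and $\Av_-\Phi_{u,v}(t)\sim a_tk$, then $\Av_-b(u,v)=k$.
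\end{enumerate}
\end{theorem}

Items (a) and (b) produce the counit.

\begin{proposition}\label{prop-B}
There is a unique continuous $\HC(G)$-bimodule map
\[
B\colon\HC(G/N_+)\otimes_L\HC(N_-\backslash G)\longrightarrow\HC(G)
\]
such that $B(\Av_+u\otimes\Av_-v)=b(u,v)$ for all $u,v\in\HC(G)$.
\end{proposition}

\begin{proof}
Uniqueness follows from density. For existence, consider
\[
\widetilde B(u,h,k,v)=\int_{G/N_+}\int_{N_-\backslash G}h(x)\,k(y)\,b(ux,yv)\,dy\,dx .
\]
The integrand is well defined by (a). Write $x=\kappa\ell$ and $y=\ell'\kappa'$, so that $b(ux,yv)=b(u\kappa\ell\ell',\kappa'v)$. Now use (b), the formulas \eqref{eq-Haar}, and the equicontinuity of the action of $K$. The powers of $\delta$ cancel, and the integral of $q$ applied to the integrand is at most a product of continuous seminorms of $u$, $h$, $k$ and $v$, times
\[
\int_L\int_L\Xi_L(\ell)\,\Xi_L(\ell')\,\Xi_L(\ell\ell')\,\wt\ell^{-d}\wt{\ell'}^{-d}\,d\ell\,d\ell' .
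\]
Here $d$ may be taken as large as we wish. Averaging over $K\cap L$ replaces $\Xi_L(\ell\ell')$ by $\Xi_L(\ell)\Xi_L(\ell')$, so this integral is finite by \eqref{eq-Xi} for $L$. Thus $\widetilde B$ is a continuous multilinear map into $\HC(G)$.

For $f_1,f_2\in C_c^\infty(G)$ we have
\[
\widetilde B(u,\Av_+f_1,\Av_-f_2,v)=b(uf_1,f_2v).
\]
From this, (a), \eqref{eq-Av} and density, it follows that $\widetilde B$ induces a bimodule map on
\[
\HC(G)\otimes_G\HC(G/N_+)\otimes_L\HC(N_-\backslash G)\otimes_G\HC(G).
\]
The two outer factors may be absorbed, since the inner ones are $\SF$-modules. The resulting map $B$ satisfies the required formula on the products $uf_1$ and $f_2v$, and these span dense subspaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The map $B\otimes1$ is a natural transformation $\Ind_{P_+}^G\Res_{P_-}^GX\to X$. It suffices to check the two triangle identities for it and $\eta$. Since the functors are given by tensor products, these reduce to
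\begin{equation}\label{eq-triangle}
(B\otimes1)(h\otimes\Extn\psi)=h\psi,\qquad(1\otimes B)(\Extn\psi\otimes k)=\psi k
\end{equation}
for $\psi\in\HC(L)$, $h\in\HC(G/N_+)$ and $k\in\HC(N_-\backslash G)$.

We have $j(\Av_+(v_1v_2))=\Av_-v_1\otimes\Av_+v_2$. So Proposition~\ref{prop-B} and item (a) give
\begin{align*}
(B\otimes1)\bigl(\Av_+u\otimes j(\Av_+v)\bigr)&=\Av_+b(u,v),\\
(1\otimes B)\bigl(j(\Av_+v)\otimes\Av_-u\bigr)&=\Av_-b(v,u),
\end{align*}
first for $v=v_1v_2$, and then by density for all $v\in\HC(G)$. Every element of $C_c^\infty(L)$ has the form $F_L$ with $F\in C_c^\infty(N_-LN_+)$. In view of \eqref{eq-unit} and density, \eqref{eq-triangle} will therefore follow from
\begin{equation}\label{eq-triangle2}
\Av_+b(u,F)=\Av_+(u)\,F_L,\qquad\Av_-b(F,u)=F_L\Av_-(u).
\end{equation}

By \eqref{eq-Haar} and \eqref{eq-Av},
\[
\Av_+\Phi_{u,F}(t)=\iiint F(n_-\ell n_+)\,\delta(\ell)^{1/2}\,\Av_+(u\,a_tn_-a_{-t})\,\ell a_t\ dn_-\,d\ell\,dn_+ .
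\]
By \eqref{eq-contract}, the difference $u\,a_tn_-a_{-t}-u$ is $O(e^{-t})$ in each seminorm, uniformly for $n_-$ in a compact set. Since $a_t$ acts with polynomial growth, we obtain
\[
\Av_+\Phi_{u,F}(t)\sim\bigl(\Av_+(u)F_L\bigr)a_t .
\]
Item (c) now gives the first identity in \eqref{eq-triangle2}. In the same way,
\begin{align*}
\Av_-\Phi_{F,u}(t)&=\iiint F(n_-\ell n_+)\,\delta(\ell)^{1/2}\,a_t\ell\,\Av_-(a_{-t}n_+a_t\,u)\ dn_-\,d\ell\,dn_+\\
&\sim a_t\bigl(F_L\Av_-(u)\bigr),
\end{align*}
and item (c) gives the second.
\end{proof}

\begin{remark}
The unit of an adjunction determines the counit. So for $\SL(2,\R)$ our map $B$ coincides with the wave packet map of \cite{CH}.
\end{remark}

\section{Resolvents and constant terms}
\label{sec-resolvent}

It remains to prove Theorem~\ref{thm-b}. Choose a Cartan subalgebra $\mathfrak h$ of $\mathfrak l_\C$; it contains $H$. Let $W$ be the Weyl group of $(\g_\C,\mathfrak h)$, and let $r=|W|$. By Harish-Chandra's isomorphism there is a unique polynomial
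\[
p(s)=\sum_{i=0}^rz_is^i\qquad(z_i\in\Zg)
\]
whose value at each infinitesimal character $\Lambda\in\mathfrak h^*$ is
\[
p_\Lambda(s)=\prod_{w\in W}\bigl(s-\Lambda(wH)\bigr).
\]
Put $H_\rho=H+\frac12\operatorname{trace}(\ad H|_{\n_+})\in\U(\mathfrak l)$, so that the derivative of $\delta(a_t)^{1/2}a_t$ is $\delta(a_t)^{1/2}a_tH_\rho$.

\begin{lemma}\label{lem-D}
The element $D=\sum_iz_iH_\rho^i$ belongs to $\n_-\U(\g)\n_+$.
\end{lemma}

\begin{proof}
Since $D$ commutes with $\mathfrak l$, and in particular with $H$, the Poincar\'e--Birkhoff--Witt theorem gives $D=D_0+D'$, where $D_0$ is central in $\U(\mathfrak l)$ and $D'\in\n_-\U(\g)\n_+$. Choose positive roots that include those in $\n_+$, and let $\rho$ be half their sum. On the generator of the Verma module with highest weight $\mu$, the element $H_\rho$ acts by $(\mu+\rho)(H)$. So $D$ acts on it by $p_{\mu+\rho}((\mu+\rho)(H))=0$. The element $D'$ also acts by zero. Thus $D_0$ vanishes at every infinitesimal character of $\mathfrak l$, and $D_0=0$.
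\end{proof}

We now state the input from Harish-Chandra's classification theory. It combines the description of the discrete series \cite{HC66} with the description of the support of Plancherel measure \cite{HC76}; see also \cite[Chapter 13]{Wal2}.

\begin{theorem}[Harish-Chandra]\label{thm-HC}
For Plancherel-almost every irreducible unitary representation $\pi$ of $G$, there is a $\theta$-stable Cartan subalgebra $\mathfrak t\oplus\mathfrak a$ of $\g$, with $\theta=1$ on $\mathfrak t$ and $\theta=-1$ on $\mathfrak a$, such that the infinitesimal character of $\pi$ is $\lambda+i\nu$. Here $\nu\in\mathfrak a^*$, and $2\lambda\in i\mathfrak t^*$ is the differential of a character of the torus $\exp\mathfrak t$.
\end{theorem}

Let $m$ be the order of the center of the connected subgroup $G_1\subseteq G$ with Lie algebra $[\g,\g]$, and put $\epsilon=1/(8m)$.

\begin{lemma}\label{lem-gap}
If $\Lambda$ is one of the infinitesimal characters in Theorem~\ref{thm-HC}, then $|p_\Lambda(s)|\ge|\Re s|^r$ whenever $|\Re s|\le\epsilon$.
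\end{lemma}

\begin{proof}
Each zero of $p_\Lambda$ has the form $(\lambda+i\nu)(H')$, where $H'\in(\mathfrak t\oplus\mathfrak a)_\C$ is conjugate to $H$. So $H'\in[\g,\g]_\C$, and all roots take integer values on $H'$. Hence $H'=iT+A$ with $T\in\mathfrak t\cap[\g,\g]$ and $A\in\mathfrak a$. The roots also take integer values on $2iT=H'+\theta H'$. Therefore $\exp(4\pi T)$ is central in $G_1$, and $\exp(4\pi mT)=1$. It follows that $2\lambda(4\pi mT)\in2\pi i\Z$. So the real part $\lambda(iT)$ of the zero lies in $2\epsilon\Z$, and its distance from $\Re s$ is at least $|\Re s|$.
\end{proof}

\begin{proposition}\label{prop-resolvent}
If $0<|\Re s|<\epsilon$, then $p(s)$ acts invertibly on $\HC(G)$, and on every left or right $\SF$-module. Its inverse $R(s)$ on $\HC(G)$ is holomorphic in $s$, and for every $q$ there are $q'$ and $M$, independent of $s$, such that
\begin{equation}\label{eq-resolvent}
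q(R(s)f)\le(1+|s|)^M|\Re s|^{-M}q'(f).
\end{equation}
\end{proposition}

\begin{proof}
Define $R(s)$ on $L^2(G)$ to be multiplication by $p_\Lambda(s)^{-1}$ in the Plancherel decomposition. By Lemma~\ref{lem-gap} its norm is at most $|\Re s|^{-r}$. It commutes with left and right translations. So it preserves the space $\mathcal H^\infty$ of smooth functions whose two-sided derivatives all lie in $L^2(G)$, and on that space it commutes with differentiation and is inverse to $p(s)$. In particular
\begin{equation}\label{eq-lower}
\|F\|_2\le|\Re s|^{-r}\|p(s)F\|_2\qquad(F\in\mathcal H^\infty).
\end{equation}

Next we insert weights. Fix a nonnegative $\omega_0\in C_c^\infty(G)$ with integral $1$, and for $\tau\ge1$ put
\[
w_\tau=\omega_0*\min(\wt{\,\cdot\,},\tau)*\omega_0 .
\]
Each $w_\tau$ is bounded, along with all its two-sided derivatives. As $\tau\to\infty$, the functions $w_\tau\ge1$ increase to a function $w$ comparable to $\wt{\,\cdot\,}$. For $\xi\in\g\,\U(\g)$ the function $\xi w_\tau$ is bounded \emph{uniformly in $\tau$}. This is because $\xi\omega_0$ has integral zero, while left translation by $x$ changes $\min(\wt{\,\cdot\,},\tau)$ by at most $\wt x-1$.

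Let $f\in\HC(G)$, let $F=R(s)f\in\mathcal H^\infty$, and let $M\ge1$ be an integer. By the Leibniz rule,
\[
\bigl|p(s)(w_\tau^MF)-w_\tau^Mf\bigr|\le C_M(1+|s|)^r\,w^{M-1}\sum_\xi|\xi F|,
\]
where $\xi$ runs over a fixed finite subset of $\U(\g)$, and $C_M$ does not depend on $\tau$. Apply \eqref{eq-lower} to the pointwise product $w_\tau^MF\in\mathcal H^\infty$, use $\xi F=R(s)(\xi f)$, and let $\tau\to\infty$. The result is
\[
\|w^MR(s)f\|_2\le|\Re s|^{-r}\Bigl(\|w^Mf\|_2+C_M(1+|s|)^r\sum_\xi\|w^{M-1}R(s)(\xi f)\|_2\Bigr).
\]
By induction on $M$, the seminorm $\|w^MR(s)f\|_2$ is finite and satisfies a bound of the form \eqref{eq-resolvent}. Since $R(s)$ commutes with two-sided derivatives, Lemma~\ref{lem-L2} shows that $R(s)$ preserves $\HC(G)$ and that \eqref{eq-resolvent} holds for every $q$.

Holomorphy follows from \eqref{eq-resolvent} and the identity
\[
R(s)-R(s')=R(s)\bigl(p(s')-p(s)\bigr)R(s').
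\]
Finally, $R(s)$ is a bimodule map. So $R(s)\otimes1$ inverts $p(s)$ on $X=\HC(G)\otimes_GX$, and similarly for right modules.
\end{proof}

We shall use the resolvent to study the operator $p(\partial)\Phi=\sum_iz_i\Phi^{(i)}$.

\begin{definition}
Let $X$ be a left or right $\SF$-module over $\HC(G)$. A \emph{tempered solution} in $X$ is a smooth function $\Phi\colon\R\to X$ such that $p(\partial)\Phi=0$, and such that $q(\Phi(t))$ is bounded by a polynomial in $|t|$ for every $q$.
\end{definition}

\begin{lemma}\label{lem-unique}
If $\Phi$ is a tempered solution and $\Phi\sim0$, then $\Phi=0$.
\end{lemma}

\begin{proof}
After convolving with an arbitrary test function on $\R$, we may assume that all the derivatives of $\Phi$ satisfy the same hypotheses. The two-sided Laplace transform $\widehat\Phi(s)=\int e^{-st}\Phi(t)\,dt$ then converges when $\Re s$ is negative and close to zero, and $p(s)\widehat\Phi(s)=0$ there. By Proposition~\ref{prop-resolvent}, $\widehat\Phi$ vanishes on a vertical line. Hence $\Phi=0$.
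\end{proof}

\begin{proposition}\label{prop-CT}
Let $\Phi\colon[0,\infty)\to\HC(G)$ be smooth, and suppose that each $q(\Phi^{(i)}(t))$ is polynomially bounded. Suppose also that the quantities
\[
|\Phi|_{q,M}=\max_{i\le M}\Bigl(\sup_{0\le t\le1}q\bigl(\Phi^{(i)}(t)\bigr)+\sup_{t\ge0}e^{t/2}q\bigl(\partial^ip(\partial)\Phi(t)\bigr)\Bigr)
\]
are all finite. Then there is a unique tempered solution $\Phi^\infty$ with $\Phi^\infty\sim\Phi$. For every $q$ there are $q'$ and $M$, independent of $\Phi$, such that
\begin{equation}\label{eq-CT}
q(\Phi^\infty(t))\le(1+|t|)^M|\Phi|_{q',M}\qquad(t\in\R).
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness is Lemma~\ref{lem-unique}. Fix a smooth function $\chi$ on $\R$ that equals $0$ for $t\le\frac12$ and $1$ for $t\ge1$, and put $E=p(\partial)(\chi\Phi)$. The Laplace transform $\widehat E(s)$ is holomorphic for $\Re s>-\frac12$. Integration by parts shows that for all $q$ and $M$ there are $q'$ and $M'$ with
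\[
q(\widehat E(s))\le(1+|s|)^{-M}|\Phi|_{q',M'}\qquad(|\Re s|\le\epsilon).
\]
For $0<|\gamma|<\epsilon$ define
\[
\Phi_\gamma(t)=\frac1{2\pi i}\int_{\Re s=\gamma}e^{st}R(s)\widehat E(s)\,ds .
\]
By \eqref{eq-resolvent}, this integral and all its $t$-derivatives converge absolutely. Moreover, for every $q$ there are $q'$ and $M$, independent of $\gamma$ and $\Phi$, such that
\begin{equation}\label{eq-line}
q(\Phi_\gamma(t))\le e^{\gamma t}|\gamma|^{-M}|\Phi|_{q',M}.
\end{equation}
By Cauchy's theorem $\Phi_\gamma$ depends only on the sign of $\gamma$; call the two functions $\Phi_+$ and $\Phi_-$. Laplace inversion gives $p(\partial)\Phi_\pm=E$, so that
\[
\Phi^\infty=\Phi_+-\Phi_-
\]
satisfies $p(\partial)\Phi^\infty=0$. Taking $|\gamma|=\epsilon/(2+2|t|)$ in \eqref{eq-line} gives \eqref{eq-CT}.

The Laplace transform of $\chi\Phi$ converges for $\Re s>0$, and $p(s)$ sends it to $\widehat E(s)$. So it equals $R(s)\widehat E(s)$ for $0<\Re s<\epsilon$, and therefore $\Phi_+=\chi\Phi$. For $t\ge1$ we find that $\Phi(t)-\Phi^\infty(t)=\Phi_-(t)$, which is $O(e^{-\epsilon t/2})$ in every seminorm by \eqref{eq-line}.
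\end{proof}

The next lemma verifies the hypotheses for our functions, uniformly over the set
\[
L^+=\{\,\ell\in L:\|\Ad(\ell)|_{\n_-}\|\le1\,\}.
\]

\begin{lemma}\label{lem-hyp}
For $\ell\in L^+$ and $u,v\in\HC(G)$, the function
\[
\Phi(t)=\delta(\ell)^{1/2}\Phi_{u\ell,v}(t)=\delta(\ell a_t)^{1/2}\,u\ell a_tv
\]
satisfies the hypotheses of Proposition~\ref{prop-CT}. For all $q$ and $M$ there are $q'$ and $M'$, independent of $\ell$, $u$ and $v$, such that
\[
|\Phi|_{q,M}\le\Xi_L(\ell)\wt\ell^{M'}q'(u)q'(v).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-ugv} and \eqref{eq-XiL}, for every $q$ there are $q'$ and $M'$ with
\begin{equation}\label{eq-basic}
q\bigl(\delta(\ell a_t)^{1/2}u\ell a_tv\bigr)\le(1+|t|)^{M'}\,\Xi_L(\ell)\wt\ell^{M'}q'(u)q'(v).
\end{equation}
Differentiation in $t$ replaces $v$ by $H_\rho v$, so the derivatives of $\Phi$ satisfy bounds of the same form. Since $\Zg$ is central, applying $p(\partial)$ replaces $v$ by $Dv$. By Lemma~\ref{lem-D} we may write $D=\sum_\alpha\xi_\alpha\zeta_\alpha$, where the $\xi_\alpha$ form a basis of $\n_-$ and $\zeta_\alpha\in\U(\g)$. Hence
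\[
\partial^ip(\partial)\Phi(t)=\sum_\alpha\delta(\ell a_t)^{1/2}\bigl(u\Ad(\ell a_t)\xi_\alpha\bigr)\,\ell a_t\,\bigl(\zeta_\alpha H_\rho^iv\bigr).
\]
For $\ell\in L^+$ and $t\ge0$, the coefficients of $\Ad(\ell a_t)\xi_\alpha$ in the chosen basis are at most $Ce^{-t}$, by \eqref{eq-contract}. Apply \eqref{eq-basic} to each of the resulting terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-b}]
Define
\[
b(u,v)=\Phi_{u,v}^\infty(0).
\]
This is bilinear by uniqueness, and continuous by \eqref{eq-CT} and Lemma~\ref{lem-hyp} with $\ell=1$. Translates of tempered solutions are tempered solutions, so uniqueness also gives
\begin{equation}\label{eq-shift}
\Phi_{u,v}^\infty(t)=\delta(a_t)^{1/2}\,b(ua_t,v)\qquad(t\in\R).
\end{equation}

(a) Left and right convolution by $f$ are continuous and commute with $\Zg$. So they preserve tempered solutions and the relation $\sim$, and the first two identities follow. The last holds because $\Phi_{u\ell,v}=\Phi_{u,\ell v}$. If $\xi\in\n_+$, then $u\xi a_tv=ua_t(\Ad(a_{-t})\xi)v$, so $\Phi_{u\xi,v}\sim0$ by \eqref{eq-contract} and \eqref{eq-basic}. Thus $b(u\xi,v)=0$ for all $u$ and $v$. Since $N_+$ is connected, $b(un_+,v)=b(u,v)$. The same argument applies to $N_-$, using $ua_t\xi v=u(\Ad(a_t)\xi)a_tv$ for $\xi\in\n_-$.

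(b) There is a constant $c$ such that $\|\Ad(\ell)\|\le e^{c\wt\ell}$ for all $\ell\in L$. Given $\ell$, put $\tau=c\wt\ell$ and $\ell_0=\ell a_\tau$. Then $\ell_0\in L^+$, $\Xi_L(\ell_0)=\Xi_L(\ell)$ and $\wt{\ell_0}\le C\wt\ell$. By \eqref{eq-shift},
\[
\delta(\ell)^{1/2}b(u\ell,v)=\delta(\ell_0)^{1/2}\,\Phi_{u\ell_0,v}^\infty(-\tau).
\]
The required bound follows from \eqref{eq-CT} and Lemma~\ref{lem-hyp}, because $\tau$ is linear in $\wt\ell$.

(c) For every $h\in\HC(G/N_+)$, the function $t\mapsto ha_t$ is a tempered solution in the left module $\HC(G/N_+)$. Indeed it has polynomial growth, and by density it suffices to check the differential equation for $h=\Av_+f$. In that case \eqref{eq-Av} gives
\[
p(\partial)(ha_t)=\delta(a_t)^{1/2}\Av_+(fa_tD)=0,
\]
since $D\in\U(\g)\n_+$. The function $\Av_+\Phi_{u,v}^\infty$ is a tempered solution too. Under the hypothesis of (c) we have $\Av_+\Phi_{u,v}^\infty(t)\sim ha_t$, so the two functions are equal by Lemma~\ref{lem-unique}. Now set $t=0$. The second statement is proved in the same way in the right module $\HC(N_-\backslash G)$, using $D\in\n_-\U(\g)$.
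\end{proof}

\section{Groups with infinite center}
\label{sec-cover}

Finiteness of the center of $G_1$ was essential in Lemma~\ref{lem-gap}. We shall finish by showing that the theorem itself depends on it.

Let $G$ now be the universal cover of $\SL(2,\R)$, and let $\HC(G)$ be the Schwartz algebra of Herb and Wolf \cite{HW}. It is defined as before, with $\Xi$ pulled back from $\SL(2,\R)$, and with a weight $\wt g$ that also grows linearly along the center. Lemma~\ref{lem-SF} holds with the same proof. Let $P_\pm=LN_\pm$ be the preimages of the two triangular subgroups. Then $L\cong\Z\times\R$, and $\HC(L)$ is its usual Schwartz algebra. We define induction by the same formula as before.

\begin{proposition}
There is no functor $\mathcal R\colon\SFMod{\HC(G)}\to\SFMod{\HC(L)}$ that has a left adjoint and satisfies Frobenius reciprocity,
\[
\Hom_L(\mathcal RX,Y)\cong\Hom_G(X,\Ind_{P_-}^GY).
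\]
\end{proposition}

\begin{proof}
Take $H=\operatorname{diag}(1,-1)$, so that $p(s)=s^2-\Omega$, where $\Omega$ is a normalized Casimir element. For $\lambda\ge0$ there is a unitary representation $\pi_\lambda$ of $G$ with lowest weight $1+\lambda$, on which $\Omega=\lambda^2$; see \cite{Puk}. The diagonal matrix coefficient of a unit lowest weight vector $v_\lambda$ is
\[
\psi_\lambda(\kappa_\alpha a_t\kappa_\beta)=e^{i(1+\lambda)(\alpha+\beta)}(\cosh t)^{-1-\lambda},
\]
where $\kappa_\alpha$ is the one-parameter group that lifts the rotations. This is continuous in $\lambda$, and it is bounded by a fixed multiple of $\Xi$. So
\[
J_\lambda=\Bigl\{\,f\in\HC(G):\int_Gf(g)\psi_\lambda(xg)\,dg=0\text{ for all }x\in G\,\Bigr\}
\]
is a closed, left-invariant subspace. By dominated convergence, the intersection $J=\bigcap_{\lambda>0}J_\lambda$ is contained in $J_0$. Form the $\SF$-modules $X_\lambda=\HC(G)/J_\lambda$ and $X=\HC(G)/J$, and suppose that $\mathcal R$ exists.

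Let $\lambda>0$. On $X_\lambda$ we have $\Omega=\lambda^2$. So by Lemma~\ref{lem-D}, a continuous map $X_\lambda\to Y$ that transforms as in \eqref{eq-j} takes values in the kernel of $H^2-\lambda^2$. That kernel is zero, since $Y$ is a quotient of $\HC(L)\otimes Y$, and so the orbits of $a_t$ in $Y$ grow polynomially in both directions. Hence $\mathcal RX_\lambda=0$.

The maps $X\to X_\lambda$, for $\lambda>0$, separate points. If $\mathcal I$ is left adjoint to $\mathcal R$, then for every $Y$ we have an injection
\[
\Hom_L(Y,\mathcal RX)=\Hom_G(\mathcal IY,X)\longrightarrow\prod_{\lambda>0}\Hom_G(\mathcal IY,X_\lambda)=\prod_{\lambda>0}\Hom_L(Y,\mathcal RX_\lambda)=0 .
\]
So $\mathcal RX=0$.

On the other hand, $\pi_0$ is a limit of discrete series representation of $\SL(2,\R)$, and so it embeds in the odd unitary principal series representation $\Ind_{P_-}^G(\operatorname{sgn})$. Summation over the fibers of the covering maps $\HC(G)$ continuously to $\HC(\SL(2,\R))$. Therefore $f\mapsto fv_0$ is a nonzero continuous $G$-map from $\HC(G)$ to $\Ind_{P_-}^G(\operatorname{sgn})$. If $f\in J_0$, then $fv_0$ is orthogonal to all translates of $v_0$ and lies in their closed span, so it is zero. Thus the map descends to $X$, and Frobenius reciprocity gives $\mathcal RX\ne0$. This is a contradiction.
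\end{proof}

\end{document}
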